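# Extended moduli of special Lagrangians: existence without compactness and a global Torelli theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that the special Legendrian deformations of a compact special Lagrangian $X$ form, locally, a smooth supermanifold with tangent space $\Pi H^*(X,\mathbb R)$. We prove the corresponding statement for every complete special Lagrangian of bounded geometry, with reduced $L^2$-cohomology in place of $H^*$. No model at infinity, Fredholm property or Ricci-flatness is assumed. We also construct two period charts, each global in all degrees other than one. For compact special Lagrangians they determine the entire extended moduli space in terms of McLean's.

## 1. Known results and what is new

Let $(Y,J,\omega)$ be a Kähler manifold of complex dimension $m$, with metric $g=\omega(\cdot,J\cdot)$ and a nowhere vanishing holomorphic $m$-form $\Omega$. An immersion $\iota:X^m\to Y$ is *special Lagrangian* if $\iota^*\omega=0=\iota^*\operatorname{Im}\Omega$. We take $X$ connected and orient it by $\nu_0=\iota^*\operatorname{Re}\Omega$.

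**Ordinary deformations.** For compact $X$, McLean [8] proved that the moduli space is smooth with tangent space $H^1(X,\mathbb R)$. Ricci-flatness is not needed for this (see [6]). Hitchin [5] found two affine structures on this space, related by a Legendre transform.

For complete noncompact $X$, smoothness is known for asymptotically conical ends (Marshall [7], Pacini [10]) and for asymptotically cylindrical threefolds (Salur–Todd [13]). These results use Fredholm theory adapted to the model at infinity. There are also deformation theories for conical singularities [6], edges [12] and boundaries [11]. All of them concern degree one only.

**Extended deformations.** The best result I know is the main theorem of Merkulov [9]. For compact $X$ in a Calabi–Yau manifold, it says that the local moduli space of special Legendrian deformations is a smooth supermanifold with tangent space $\Pi H^*(X,\mathbb R)$. Merkulov also raised the problem of finding the geometric structures on this space.

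**New results.**

* Theorem A replaces compactness by bounded geometry and removes Ricci-flatness. The range of $d$ need not be closed, and the moduli space may be infinite-dimensional. To my knowledge its degree-one part, an $L^2$ version of McLean's theorem, is already new. In the other degrees it classifies all solutions, with no smallness assumption.
* Theorem B extends Hitchin's two affine structures to all degrees and computes the first nonlinear term of the map between them.
* Theorem C replaces Merkulov's local statement by a canonical global description of the moduli space in the compact case.

The proofs use neither McLean's nor Merkulov's theorem. We treat only square-integrable deformations, whereas the works on conical and cylindrical ends also treat other rates of decay.

## 2. Setting and statements

Repeated indices are summed. The exterior derivative on a supermanifold is written $\mathbf d$ and preserves parity. Complex conjugation acts only on the scalars $\mathbb C$.

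### 2.1 Merkulov's equations

Let $\mathcal Y=\Pi T^*Y$, with Liouville form $\theta$. Let $\hat\omega$ be the bivector $\omega^{-1}$, regarded as a function on $\mathcal Y$. Holomorphic coordinates $z^j$ on $Y$ extend to holomorphic coordinates $(z,\zeta)$ on $\mathcal Y$, determined by
$$\theta=\operatorname{Im}\theta_c,\qquad \theta_c=\zeta_j\,\mathbf dz^j .$$
If $\Omega=\rho\,dz^1\wedge\dots\wedge dz^m$, then $\hat\Omega=\rho^2D(z,\zeta)$ is a global holomorphic section of the Berezinian. On $\mathcal Y\times\mathbb R^{0|1}$ put $\hat\theta=\mathbf d\varepsilon+\theta$.

An $(m|m)$-dimensional sub-supermanifold $\mathcal X$ is *Legendrian* if $\hat\theta|_{\mathcal X}=0$. It is *special Legendrian* if also
$$\hat\omega|_{\mathcal X}=0,\qquad \operatorname{Im}(\hat\Omega|_{\mathcal X})=0,$$
where $\hat\Omega$ is restricted to the projection of $\mathcal X$ to $\mathcal Y$.

We consider families over finite-dimensional supermanifolds $S$, and all constructions are relative to $S$. It suffices to take $S=S_0\times\mathbb R^{0|q}$, with $S_0$ open in a Euclidean space. Let $\Lambda$ be the Grassmann algebra on $q$ generators. The *body* of a $\Lambda$-valued object is obtained by setting the generators to zero.

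### 2.2 Bounded geometry

Suppose that $X$ is complete, has positive injectivity radius, and has curvature bounded together with all its covariant derivatives. We use normal charts $x$ of a fixed small radius and the induced charts $(x,p)$ on $T^*X$. An object is *uniformly smooth* if each of its derivatives, including the zeroth, is bounded in these charts independently of the chart. If it depends on further variables, we require this on bounded sets of those variables.

**Definition.** The immersion $\iota$ has *bounded geometry* if, in addition, there is $r>0$ such that
$$E(x,p)=\exp_{\iota(x)}(J\iota_*p^\sharp)$$
is a local diffeomorphism on $\{|p|<r\}$, and the pull-backs of $g$, $g^{-1}$, $J$, $\Omega$ and $|\Omega|^{-1}$ are uniformly smooth.

This holds for compact $X$, and it passes to coverings and products. In $\mathbb C^m$ it holds whenever $X$ is complete and its second fundamental form is bounded with all covariant derivatives.

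We need a uniform Weinstein neighbourhood, which Moser's argument provides. Let $m_t(x,p)=(x,tp)$ and
$$\kappa\beta=\int_0^1m_t^*(p_j\partial_{p_j}\lrcorner\,\beta)\,\frac{dt}{t}.$$
The operator $\kappa$ preserves uniform smoothness. If $\beta$ is closed and pulls back to zero on the zero section, then $d\kappa\beta=\beta$.

The forms $\omega_0=dx^j\wedge dp_j$ and $\omega_1=E^*\omega$ agree at points of the zero section. On a smaller tube define $Z_t$ by
$$Z_t\lrcorner\,((1-t)\omega_0+t\omega_1)=-\kappa(\omega_1-\omega_0).$$
This field is uniformly smooth and $O(|p|^2)$. By Gronwall's inequality its flow exists up to time one on a tube $D$ of fixed radius, and the flow and its inverse are uniformly smooth.

Compose $E$ with the time-one flow and pull all structures back to $D$. We may then replace $Y$ by $D$. The bounds above still hold, $\omega=dx^j\wedge dp_j$, and the fibres meet $X$ orthogonally. If $X$ is compact and embedded, we take $D\to Y$ to be an embedding.

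### 2.3 Generating functions

On $\Pi T^*D$ write $\theta=\psi_j\mathbf dx^j+\xi^j\mathbf dp_j$. The $\xi^j$ transform like $dx^j$, so $(x,\xi)$ defines a projection $\pi$ to $\Pi TX$. Functions on $\Pi TX$ are differential forms $f=f_0+\dots+f_m$ on $X$, and $df=\xi^j\partial f/\partial x^j$.

**Lemma 1.** The Legendrian families whose reduced fibres are graphs of 1-forms in $D$ are exactly the families
$$\mathcal X_f:\qquad p_j=\frac{\partial f}{\partial\xi^j},\quad \psi_j=-\frac{\partial f}{\partial x^j},\quad \varepsilon=\sum_k(1-k)f_k. \tag{1}$$
Here $f$ is a uniquely determined odd function on $S\times\Pi TX$, and the body of $f_1$ has its graph in $D$. Moreover, $\hat\omega|_{\mathcal X_f}=0$ if and only if $df=0$.

*Proof.* At a point of a reduced fibre, the equations $\hat\theta=0$ and $\mathbf d\hat\theta=0$ force the odd tangent space to be the conormal space of the graph. The $\xi^j$ are linear coordinates on that space. So $\pi$ identifies the family with $S\times\Pi TX$.

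With $u=\varepsilon+\xi^jp_j$ we have
$$\hat\theta=\mathbf du-p_j\mathbf d\xi^j+\psi_j\mathbf dx^j. \tag{2}$$
Thus $\hat\theta=0$ is equivalent to (1), with $f$ the restriction of $u$. Finally, $\hat\omega$ is a nonzero constant multiple of $\xi^j\psi_j$, which restricts to $-df$. ∎

### 2.4 The theorems

Give forms the inner product $(v,w)=\int_X\langle v,w\rangle\nu_0$, and let $\delta$ be the formal adjoint of $d$. Let $W^s$ be the $L^2$ Sobolev space of order $s$, and let $W^\infty=\bigcap_sW^s$. Put
$$\mathcal H^k=\{v\in L^2(\textstyle\bigwedge^kT^*X):dv=0=\delta v\},$$
and let $P$ be the orthogonal projection onto $\mathcal H^*$. The space $\mathcal H^k$ is canonically the reduced $L^2$-cohomology of $X$ in degree $k$.

Fix an integer $s_0>m/2+3$. Let $\mathcal N$ be a small neighbourhood of $0$ in the closed 1-forms of class $W^{s_0}$. Define $\mathcal M_{\mathcal N}(S)$ to be the set of special Legendrian families $\mathcal X_f$ such that

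* $f:S_0\to\Lambda\otimes W^s$ is smooth for every $s$;
* the body of $f_1$ takes values in $\mathcal N$.

For compact $X$ the first condition is automatic, so this is Merkulov's deformation problem. No smallness is imposed on $f_k$ for $k\ne1$. A variable of form degree $k$ is given *weight* $k-1$.

**Theorem A.** *Let $X\to Y$ be a special Lagrangian immersion of bounded geometry. There are arbitrarily small neighbourhoods $\mathcal N$, and open balls $U\subset\mathcal H^1$ about $0$, such that $f\mapsto a=Pf$ is an isomorphism of functors*
$$\mathcal M_{\mathcal N}\;\cong\;U\times\prod_{k\ne1}\Pi^{k+1}\mathcal H^k .$$
*Thus the moduli space is a smooth Hilbert supermanifold with tangent space $\Pi\mathcal H^*$.*

*In the universal family, $f_0=a_0$ and $f_1$ depends only on $a_1$. For $k\ge2$, the form $f_k$ is a polynomial of weight $k-1$ in $a_2,\dots,a_k$, with coefficients smooth in $a_1$.*

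An $S$-point of the right-hand side is a smooth map $a:S_0\to(\Lambda\otimes\mathcal H^*)_{\rm odd}$ with the body of $a_1$ in $U$. When $\dim\mathcal H^*<\infty$, this is an ordinary supermanifold.

Let $h(u,v,w)=g(\mathrm{II}(u,v),Jw)$ be the symmetric cubic form given by the second fundamental form of $X$.

**Theorem B.** *There is a second isomorphism $b:\mathcal M_{\mathcal N}\to U^\vee\times\prod_{k\ne1}\Pi^{k+1}\mathcal H^k$, with $U^\vee\subset\mathcal H^1$ open, such that*
$$b_0=a_0,\qquad b_1=\nabla K(a_1),\qquad b_k=T_k(a_1)a_k+q_k(a_1;a_2,\dots,a_{k-1})\quad(k\ge2).$$
*Here $T_k(a_1)$ is the positive operator representing the $L^2$ metric on harmonic $k$-forms of the deformed special Lagrangian. The function $K$ has Hessian $T_1$, and $q_k$ is a polynomial of weight $k-1$. At $a_1=0$, in an orthonormal frame,*
$$b=a+P\Big(h_{jkl}\,\xi^j\,\frac{\partial a}{\partial\xi^k}\frac{\partial a}{\partial\xi^l}\Big)+(\text{terms of order}\ge3\text{ in }a). \tag{3}$$

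Let $M$ be the manifold of all compact connected embedded special Lagrangians in $Y$. Let $\mathbb H^k\to M$ be the flat bundle with fibre $H^k(X,\mathbb R)$ at $X$. Let $\mathcal M$ be the functor of all proper families of special Legendrians whose reduced fibres belong to $M$.

**Theorem C (global Torelli).** *The functor $\mathcal M$ is a smooth supermanifold with a canonical projection to $M$. There are canonical isomorphisms over $M$*
$$\operatorname{Tot}\bigoplus_{k\ne1}\Pi^{k+1}\mathbb H^k\;\xleftarrow{\ \sim\ }\;\mathcal M\;\xrightarrow{\ \sim\ }\;\operatorname{Tot}\bigoplus_{k\ne1}\Pi^{k+1}\mathbb H^{m-k}.$$

### 2.5 Examples

Reduced $L^2$-cohomology is a quasi-isometry invariant, so [4, Theorems 1A and 2A] compute the tangent space in the first two examples.

1. If $X$ is asymptotically conical, then $\mathcal H^k$ is $H^k_c(X)$ for $k<m/2$, the image of $H^k_c(X)\to H^k(X)$ for $k=m/2$, and $H^k(X)$ for $k>m/2$.
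2. If $X$ is asymptotically cylindrical, then $\mathcal H^k$ is the image of $H^k_c(X)\to H^k(X)$.
3. A smooth curve of genus at least two in a K3 surface becomes special Lagrangian after hyperkähler rotation. Its universal cover has bounded geometry and is conformal to the disc, so $\mathcal H^1$ is infinite-dimensional. For a product of $k$ such covers, $\mathcal H^k$ is infinite-dimensional. Theorem A applies although $d+\delta$ is not Fredholm.

## 3. Linear analysis

We use two standard facts on manifolds of bounded geometry. They follow by summing the Euclidean estimates over a uniformly locally finite cover (see [15, Appendix 1] for the framework).

**(S1)** For $s>m/2+j$, the space $W^s$ embeds in the space of bounded $C^j$ sections. For $s>m/2$, it is an algebra and a module over the uniformly smooth functions. For such $s$ and uniformly smooth $c(x,v)$, the map $v\mapsto c(\cdot,v)-c(\cdot,0)$ is smooth from $W^s$ to $W^s$.

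**(S2)** Let $L$ be a uniformly smooth first-order operator with uniformly injective symbol. If $v\in L^2$ and $Lv\in W^s$, then $v\in W^{s+1}$ and $\|v\|_{s+1}\le C_s(\|Lv\|_s+\|v\|_0)$.

By (S2), $\mathcal H^*\subset W^\infty$, and all Sobolev norms are equivalent on $\mathcal H^*$.

The orthogonal Kodaira decomposition is
$$L^2=\mathcal H^*\oplus\overline{dC_c^\infty}\oplus\overline{\delta C_c^\infty}.$$
The first two summands form $\ker d$, and the first and third form $\ker\delta$. Let $P_d$ be the projection onto the second summand, and put $\mathcal B^s=\operatorname{im}P_d\cap W^s$.

**Lemma 2.**

(i) For $v\in L^2$, we have $\delta v=0$ if and only if $P_dv=0$.

(ii) For $s\ge1$, we have $\|P_dv\|_s\le C_s(\|v\|_0+\|\delta v\|_{s-1})$.

(iii) Let $A$ be a uniformly smooth, symmetric, uniformly positive endomorphism of $\bigwedge^kT^*X$. Then $P_dA$ is an automorphism of the degree $k$ part of $\mathcal B^s$, for every $s\ge0$.

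*Proof.* Part (i) restates the description of $\ker\delta$. Part (ii) is (S2), since $dP_dv=0$ and $\delta P_dv=\delta v$.

For (iii), the operator $P_dA$ is bounded, symmetric and coercive on $\mathcal B^0$, hence invertible there. It is bounded on $\mathcal B^s$ by (ii). Suppose $v\in\mathcal B^0$ and $P_dAv=w\in\mathcal B^s$ with $s\ge1$. Then $dv=0$ and $\delta Av=\delta w$.

The symbol of $(d,\delta A)$ is injective. Indeed, if $\sigma\ne0$, $\sigma\wedge y=0$ and $\sigma^\sharp\lrcorner Ay=0$, then $y=\sigma\wedge y'$, so $\langle Ay,y\rangle=0$. Injectivity is uniform because $A$ ranges over a compact set of positive matrices. Thus $v\in W^s$ by (S2). ∎

Part (i) replaces a closed-range hypothesis. An equation of the form $\delta G(f)=0$ is equivalent to $P_dG(f)=0$, and the latter will have an invertible linearisation even when $\delta$ does not have closed range. Systems of the form $df=0$, $\delta G(f)=0$ are familiar from nonlinear Hodge theory [16]. The main task is to put Merkulov's equation into this form.

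## 4. Degree one

Call a 1-form $\alpha$ *small* if its $C^1$ norm is below a suitable fixed constant. Regarding $\alpha$ as a map $X\to D$, put $g_\alpha=\alpha^*g$ and $\nu_\alpha=\alpha^*\operatorname{Re}\Omega$. For small $\alpha$ these are uniformly comparable with $g_0$ and $\nu_0$.

Write $\sharp$ and $\sharp_\alpha$ for raising indices with $g_0$ and $g_\alpha$. Define
$$\star v=v^\sharp\lrcorner\,\nu_0,\qquad (A_\alpha v)^\sharp\otimes\nu_0=v^{\sharp_\alpha}\otimes\nu_\alpha .$$
Then $d\star v=\pm\star\delta v$ and $(A_\alpha v,w)=\int\langle v,w\rangle_{g_\alpha}\nu_\alpha$. In particular $A_\alpha$ is symmetric and uniformly positive, and $A_0=1$.

If $\alpha$ is closed, its graph is Lagrangian. For any covector $v$,
$$v_j\,\partial_{p_j}\equiv J\alpha_*(v^{\sharp_\alpha})\quad\text{modulo vectors tangent to the graph}, \tag{4}$$
because both sides have the same $\omega$-pairing with tangent vectors.

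Put $\lambda=\kappa(\operatorname{Im}\Omega)$, so that $d\lambda=\operatorname{Im}\Omega$. Define a 1-form $G_1(\alpha)$ by
$$\star G_1(\alpha)=\alpha^*\lambda .$$
Then
$$\delta G_1(\alpha)=-\frac{\alpha^*\operatorname{Im}\Omega}{\nu_0}. \tag{5}$$
Thus **both** $G_1(\alpha)$ and $\delta G_1(\alpha)$ are uniformly smooth functions of $(x,\alpha,\nabla\alpha)$, vanishing at $\alpha=0$.

Suppose $\alpha\in W^\infty$ has special Lagrangian graph, and let $\dot\alpha$ be a variation, regarded as a vertical vector field. By (4),
$$\alpha^*(\dot\alpha\lrcorner\operatorname{Im}\Omega)=\dot\alpha^{\sharp_\alpha}\lrcorner\,\nu_\alpha=\star A_\alpha\dot\alpha .$$
Cartan's formula therefore gives
$$\star\dot G_1=\star A_\alpha\dot\alpha+d\big(\alpha^*(\dot\alpha\lrcorner\lambda)\big). \tag{6}$$

**Proposition 3.** For suitable $\mathcal N$ and $U$, and each $a_1\in U$, there is a unique $\alpha(a_1)\in\mathcal N$ with special Lagrangian graph and $P\alpha(a_1)=a_1$. The map $a_1\mapsto\alpha(a_1)$ is smooth from $U$ to every $W^s$. It also parametrises all $S$-families of solutions with body in $\mathcal N$.

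*Proof.* Write a closed 1-form as $\alpha=a_1+v$, with $a_1\in\mathcal H^1$ and $v\in\mathcal B^s$. By (5) and Lemma 2(i), the equation is
$$\Psi(a_1,v):=P_dG_1(a_1+v)=0 .$$
For $s\ge s_0$, (S1) shows that $G_1$ and $\delta G_1$ are smooth maps from the small forms in $W^s$ to $W^{s-1}$. By Lemma 2(ii), $\Psi$ is smooth with values in $\mathcal B^s$, so no derivative is lost.

At a solution $\alpha\in W^\infty$, formula (6) gives $\partial_v\Psi=P_dA_\alpha$. At $0$ this is the identity. The implicit function theorem with $s=s_0$ gives balls $U\subset\mathcal H^1$ and $U'\subset\mathcal B^{s_0}$ such that each $a_1\in U$ has a unique solution $v\in U'$, depending smoothly on $a_1$. Take the balls small enough that every form in $\mathcal N=U+U'$ is small.

*Regularity.* In each chart a solution is $\alpha=dw$, with $w$ uniformly bounded in $C^4$. The vanishing of (5) is a uniformly smooth equation $\mathcal E(x,Dw,D^2w)=0$. Its linearisation at zero is $\delta d$, so it is uniformly elliptic for small $\alpha$. Differentiating it and iterating the interior Schauder estimates [3, Chapter 6] shows that $\alpha$ is uniformly smooth.

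Since (5) vanishes at $\alpha=0$, the fundamental theorem of calculus rewrites the equation as $L\alpha=0$. Here $L$ is a uniformly smooth linear first-order operator whose symbol is close to that of $\delta$. Applying (S2) to $(d,L)$ gives $\alpha\in W^\infty$.

*Smooth dependence.* By Lemma 2(iii), $\partial_v\Psi$ is now invertible on every $\mathcal B^s$, $s\ge s_0$, at every solution in $\mathcal N$. Apply the implicit function theorem in $W^s$ at that solution. By uniqueness in $W^{s_0}$, the resulting local map agrees with $\alpha(a_1)$. Hence $\alpha(a_1)$ is smooth into $W^s$ on all of $U$.

*Nilpotent parameters.* A smooth map of Banach spaces extends to $\Lambda_{\rm even}$-valued points by its finite Taylor expansion about the body. This extension respects composition, and for differential operators it agrees with substitution. Apply this to the local diffeomorphism $(a_1,v)\mapsto(a_1,\Psi(a_1,v))$ and its inverse. The $S$-families of solutions are then exactly the forms $\alpha(a_1)$, for $S$-points $a_1$ of $U$. ∎

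## 5. The Berezinian equation as a conservation law

Call a globally defined $k$-form or $k$-vector *admissible* if, in the charts, its components are finite sums of terms
$$c(x,\alpha,\partial\alpha,\dots,\partial^N\alpha)\;\partial^{I_1}f_{k_1}\cdots\partial^{I_\ell}f_{k_\ell},\qquad \ell\ge2,\quad k_i\ge2,\quad \sum_i(k_i-1)=k-1 .$$
Here $c$ is uniformly smooth, and $f_{k_i}$ stands for a component of that form. Only $f_2,\dots,f_{k-1}$ can occur. We use the same term when the arguments are polyvectors.

**Proposition 4.** There are admissible expressions $R_k$, for $2\le k\le m$, with the following property. Let $f$ be odd, with $df_0=0$ and with $\alpha=f_1$ closed and of small body. Put
$$G_k(f)=A_\alpha f_k+R_k(\alpha;f_2,\dots,f_{k-1}).$$
Then $\operatorname{Im}(\hat\Omega|_{\mathcal X_f})=0$ if and only if
$$\alpha^*\operatorname{Im}\Omega=0\qquad\text{and}\qquad\delta G_k(f)=0\quad(2\le k\le m).$$

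The proof parametrises the same Legendrians by Hamiltonian flows in imaginary time, a device suggested by the Semmes–Donaldson picture in Kähler geometry [2]. Here the flows exist because their generators are nilpotent. In this parametrisation the Berezinian equation becomes linear.

*Proof.* The constant $f_0$ only translates $\varepsilon$, so assume $f_0=0$.

**Step 1: the conormal bundle.** Let $\mathcal T=\Pi T^*X$, with coordinates $(x,\chi)$ and Liouville form $\theta_X=\chi_j\mathbf dx^j$. Write $\alpha^*\Omega=n\,dx^1\wedge\dots\wedge dx^m$.

The graph of $\alpha$ is totally real, so the matrix $C^l_j=\partial_{x^j}\big(z^l(x,\alpha(x))\big)$ is invertible. Define $e_0:\mathcal T\to\mathcal Y$ by
$$z=z(x,\alpha(x)),\qquad \zeta_lC^l_j=\chi_j .$$
Its Jacobian is block triangular, with Berezinian $(\det C)^2$. Hence
$$e_0^*\theta_c=\theta_X,\qquad e_0^*\hat\Omega=\mu:=n^2D(x,\chi). \tag{7}$$
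In particular $e_0^*\theta=0$, and $e_0$ parametrises the odd conormal bundle $\mathcal X_\alpha$ of the graph. By (4),
$$e_0^*\xi^j=g_\alpha^{jl}\chi_l. \tag{8}$$

Now consider $(z,\zeta)$ as functions of $(x,\xi)$ on $\mathcal X_f$. By (1), they differ from their values on $\mathcal X_\alpha$ by $O(\xi)$ and $O(\xi^2)$ respectively. Also $\zeta=O(\xi)$. At $\xi=0$ the two Jacobians are therefore block triangular with the same diagonal blocks.

Consequently, if $\hat\Omega|_{\mathcal X_f}$ is real, then $n^2$ is real. Since $\operatorname{Re}n$ is invertible, this gives $\operatorname{Im}n=0$. So $\alpha^*\operatorname{Im}\Omega=0$ is necessary. We assume it from now on, so that $\mu$ is real.

**Step 2: imaginary time.** Let $\gamma=\gamma_2+\dots+\gamma_m$ be an odd function on $S\times\mathcal T$, with $\gamma_k$ a $k$-vector field. Its Hamiltonian vector field
$$V=\frac{\partial\gamma}{\partial\chi_j}\frac{\partial}{\partial x^j}-\frac{\partial\gamma}{\partial x^j}\frac{\partial}{\partial\chi_j}$$
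is even and satisfies $V\lrcorner\,\mathbf d\theta_X=-\mathbf d\gamma$. The part coming from $\gamma_k$ raises the degree in $\chi$ by $k-1\ge1$. So $V$ is nilpotent on functions, and the Lie derivative $L_V$ is nilpotent on Berezinian sections.

For $t\in\mathbb R$ define $e_t:\mathcal T\to\mathcal Y$ by
$$e_t^*z=\exp(itV)\,e_0^*z,\qquad e_t^*\zeta=\exp(itV)\,e_0^*\zeta . \tag{9}$$
The real and imaginary parts of these formulas define a map of real supermanifolds.

For any holomorphic function, form or Berezinian section $\beta$, we have
$$e_t^*\beta=\exp(itL_V)\,e_0^*\beta. \tag{10}$$
To see this, replace $it$ by a real number $\tau$. The identity then describes pull-back by the flow of $V$. Both sides are polynomials in $\tau$, by holomorphic Taylor expansion in nilpotent increments, so it holds for complex $\tau$ too. In particular (9) is independent of the holomorphic chart.

By (7) and (10),
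$$\operatorname{Im}e_1^*\hat\Omega=\sin(L_V)\mu=\Big(1-\frac{L_V^2}{3!}+\cdots\Big)L_V\mu .$$
The operator in parentheses is unipotent. So $e_1^*\hat\Omega$ is real exactly when $L_V\mu=0$.

The coordinate formula for the divergence gives
$$L_V\mu=\frac2n\,\frac{\partial}{\partial x^j}\Big(n\frac{\partial\gamma}{\partial\chi_j}\Big)\,\mu .$$
This is the usual Batalin–Vilkovisky operator [1, 14]. If $\nu_0=n_0\,dx^1\wedge\dots\wedge dx^m$, then similarly
$$(\delta v)^\sharp=-\frac1{n_0}\frac{\partial}{\partial x^j}\Big(n_0\frac{\partial v^\sharp}{\partial\chi_j}\Big).$$
Define the $k$-form $G_k$ by
$$G_k^\sharp\otimes\nu_0=\gamma_k\otimes\nu_\alpha. \tag{11}$$
We have shown that
$$\operatorname{Im}e_1^*\hat\Omega=0\iff\delta G_k=0\quad\text{for all }k\ge2. \tag{12}$$

**Step 3: the generating function.** Regard $e$ as a map on $\mathbb R\times\mathcal T$. By (10), $e^*\mathbf d\theta_c$ restricts to $\mathbf d\theta_X$ on each slice. By (9), its contraction with $\partial_t-iV$ is zero. Therefore
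$$e^*\mathbf d\theta_c=\mathbf d\theta_X-i\,\mathbf dt\wedge\mathbf d\gamma .$$
Taking imaginary parts shows that $\gamma\,\mathbf dt-e^*\theta$ is closed. It pulls back to zero on $\{\chi=0\}$. Radial homotopy in $\chi$ gives a unique primitive $\varepsilon$ vanishing there. The lift $\hat e=(e,\varepsilon)$ then satisfies
$$\hat e^*\hat\theta=\gamma\,\mathbf dt. \tag{13}$$

Put $\phi_t=\pi\circ e_t:\mathcal T\to\Pi TX$. By (8), $\phi_0$ is an isomorphism. The operator $\phi_t^*-\phi_0^*$ strictly raises degree, so $\phi_t$ is also an isomorphism.

By (13) and Lemma 1, the image of $\hat e_t$ is a Legendrian $\mathcal X_{f^t}$, with $f^0=\alpha$. Compare the coefficients of $\mathbf dt$ in (2) and (13), using the coordinates $(t,x,\xi)$. This gives $\partial_tf^t=(\phi_t^*)^{-1}\gamma$. Hence
$$f^1=\alpha+F(\gamma),\qquad F(\gamma)=\int_0^1(\phi_t^*)^{-1}\gamma\;dt. \tag{14}$$

**Step 4: $F$ is triangular, with uniform coefficients.** Let $w^A$ run through $(x,p,\psi,\xi)$, and let $\mathcal J$ be the complex structure of $\mathcal Y$. Equation (9) says that
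$$\partial_t(e_t^*w^A)=V(e_t^*w^B)\;e_t^*\mathcal J^A_B. \tag{15}$$
The tensor $\mathcal J$ is determined by $\mathbf d\theta(\mathcal J\cdot,\cdot)=\mathbf d\operatorname{Re}\theta_c$. Here $\mathbf d\theta$ has constant coefficients, and $\operatorname{Re}\theta_c$ is obtained by composing the tautological covector with $J$. So the entries of $\mathcal J$ are polynomials in the odd coordinates, the components of $J$ and their first derivatives. They are uniformly smooth.

The functions $e_t^*w^A$ are polynomials in $t$ of degree at most $m$. Differentiate (15) repeatedly at $t=0$, using (1) and (8) for the initial values. This expresses the coefficient of $t^\ell$ as an $\ell$-linear differential expression in $\gamma$, whose coefficients are uniformly smooth functions of $x$ and a finite jet of $\alpha$. By (9), each factor $\gamma_k$ raises the degree in $\chi$ by exactly $k-1$.

Taylor's formula now gives $\phi_t^*=(1+N_t)\phi_0^*$, where $N_t$ is a nilpotent differential operator with coefficients of the same kind. Invert $1+N_t$ by its finite geometric series. Then (8) and (14) give $F(\gamma)_0=F(\gamma)_1=0$ and
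$$\big(F(\gamma)_k\big)^{\sharp_\alpha}=\gamma_k+(\text{admissible in }\gamma_2,\dots,\gamma_{k-1}).$$
By induction on $k$, the equation $F(\gamma)=f_2+\dots+f_m$ has a unique solution, and
$$\gamma_k=f_k^{\sharp_\alpha}+(\text{admissible in }f_2,\dots,f_{k-1}).$$
For this $\gamma$, the map $\hat e_1$ parametrises $\mathcal X_f$. Formula (11) gives $G_k=A_\alpha f_k+R_k$ with $R_k$ admissible, and (12) finishes the proof. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** By Lemma 1 and Propositions 3 and 4, an element of $\mathcal M_{\mathcal N}(S)$ is a closed odd family $f$ in $W^\infty$ such that $f_1=\alpha(a_1)$ and $\delta G_k(f)=0$ for all $k\ge2$.

Fix an $S$-point $a$ of $U\times\prod_{k\ne1}\Pi^{k+1}\mathcal H^k$. We show that exactly one such $f$ has $Pf=a$. Necessarily $f_0=a_0$ and $f_1=\alpha=\alpha(a_1)$.

Suppose $f_2,\dots,f_{k-1}$ have been determined. By (S1), $R_k$ is a smooth family in every $W^s$. Indeed, each coefficient is the sum of a uniformly smooth function and a $W^\infty$ function depending smoothly on $a_1$, and the other factors lie in $W^\infty$.

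A closed form with harmonic part $a_k$ is $f_k=a_k+v$, with $v\in\operatorname{im}P_d$. By Lemma 2(i), the remaining equation is
$$P_dA_\alpha v=-P_d(A_\alpha a_k+R_k).$$
For $s\ge s_0$, the operator $P_dA_\alpha$ on $\mathcal B^s$ depends smoothly on $a_1$. Its body is invertible by Lemma 2(iii), so it is invertible over $\Lambda$, with smoothly varying inverse. The unique solution is
$$f_k=a_k-(P_dA_\alpha)^{-1}P_d(A_\alpha a_k+R_k). \tag{16}$$
It is a smooth family in every $W^s$. By induction it is a polynomial of weight $k-1$ in $a_2,\dots,a_k$.

Thus $f\mapsto Pf$ is bijective. It commutes with base change because $P$ is a fixed continuous linear map. ∎

**Proof of Theorem B.** Define $b_0=f_0$ and $b_k=PG_k(f)$ for $k\ge1$. For $c\in\mathcal H^k$ put
$$I_\alpha c=c-(P_dA_\alpha)^{-1}P_dA_\alpha c,\qquad T_k=PA_\alpha I_\alpha .$$
The form $I_\alpha c$ is the unique closed $L^2$ form $v$ with $Pv=c$ and $\delta A_\alpha v=0$. It is thus the harmonic representative of $c$ for $(g_\alpha,\nu_\alpha)$.

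Since $A_\alpha I_\alpha c$ is orthogonal to $\operatorname{im}P_d$,
$$(T_kc,c')=(A_\alpha I_\alpha c,I_\alpha c')=\int_X\langle I_\alpha c,I_\alpha c'\rangle_{g_\alpha}\nu_\alpha .$$
Also $\|I_\alpha c\|_0\ge\|c\|_0$. So $T_k$ is symmetric and coercive, hence invertible.

Differentiating $\Psi=0$ gives $\dot\alpha=I_\alpha\dot a_1$. The last term of (6) contributes to $\dot G_1$ a form $\delta w$ with $w\in W^\infty$. Since $C_c^\infty$ is dense in $W^1$, we have $P\delta w=0$. Therefore $\partial b_1/\partial a_1=T_1$.

By symmetry, $b_1=\nabla K$ for a function $K$ on the ball $U$. By coercivity and convexity of $U$, this map is an injective local diffeomorphism. Let $U^\vee$ be its image.

For $k\ge2$, substituting (16) into $PG_k$ gives $b_k=T_ka_k+q_k$ as stated. This system is triangular with invertible diagonal, so $b$ is an isomorphism.

It remains to prove (3). Take $\alpha=0$, and use normal coordinates $x$ centred at the point considered. Put
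$$v=\frac{\partial\gamma}{\partial\chi_l}\partial_{x^l},\qquad w=\chi^\sharp,\qquad Z=\partial_{p_j}.$$
The covector given by $e_0$ is $\vartheta=\omega(w,\cdot)$. At $t=0$ the base point of $e_t$ moves with velocity $Jv$, which is vertical. Hence $\partial_t|_0\,\phi_t^*x^j=0$.

Next, $\xi^j=\operatorname{Im}(\zeta_lZ^l)$, where $Z^l=dz^l(Z)$. Choose the $z^l$ so that the Christoffel symbols of $g$ vanish at the point. Along $X$ the vector $JZ$ is tangent, so $e_0^*\operatorname{Im}(i\zeta_lZ^l)=0$. Apply $V$ to this identity and use (9) to obtain
$$\partial_t|_0\,\phi_t^*\xi^j=\vartheta(\nabla_{Jv}Z-J\nabla_vZ).$$

The field $Z$ is symplectic and is normal to $X$. Therefore
$$\vartheta(\nabla_{Jv}Z)=\omega(Jv,\nabla_wZ)=-g(v,\nabla_wZ)=g(\mathrm{II}(v,w),Z),$$
$$-\vartheta(J\nabla_vZ)=-g(w,\nabla_vZ)=g(\mathrm{II}(v,w),Z).$$
Since $Z=J\partial_{x^j}$ at the point, it follows that $\partial_t|_0\,\phi_t^*\xi^j=2h_{jkl}\,\chi_k\,\partial\gamma/\partial\chi_l$.

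Put $G=\sum_{k\ge2}G_k$, so that $G^\sharp=\gamma$. Formula (14) becomes
$$f-f_0=G-h_{jkl}\,\xi^j\frac{\partial G}{\partial\xi^k}\frac{\partial G}{\partial\xi^l}+O(G^3).$$
Invert this relation, apply $P$, and use $f=a+O(a^2)$ from (16). This gives (3). ∎

The quadratic term can be nonzero, so the two affine structures can differ even along the fibre $a_1=0$. Take $Y=(\mathbb C/\mathbb Z)^3$ with $z^j=x^j+iy^j$, $\Omega=dz^1\wedge dz^2\wedge dz^3$ and
$$\omega=e^{y^1}dx^1\wedge dy^1+dx^2\wedge dy^2+dx^3\wedge dy^3.$$
The torus $X=\{y=0\}$ is flat, and the only nonzero component of $h$ is $h_{111}=-\tfrac12$. For odd parameters $\tau_1,\tau_2$ and $a=\tau_1\xi^1\xi^2+\tau_2\xi^1\xi^3$, formula (3) gives $b=a+\tau_1\tau_2\,\xi^1\xi^2\xi^3$.

## 7. Proof of Theorem C

By Lemma 1, every family in $\mathcal M(S)$ belongs, locally on $S$, to $\mathcal M_{\mathcal N}(S)$ for some $X\in M$. Membership depends only on the reduced fibres. The sets $U$ of Proposition 3 are charts of $M$. We show that the maps of Theorems A and B have descriptions independent of the base point $X$ and of the tube $D$.

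*The projection.* Intersect the image of the family in $S\times\mathcal Y$ with the zero section $S\times Y$. By (1) and $df_0=0$, this intersection is the graph of $f_1$. By Proposition 3 it is an $S$-point of $M$. This defines the projection intrinsically.

*The first map.* Identify $\mathcal Y$ with $\Pi TY$ using $\omega$. Functions on $\Pi T^*D$ become forms on $D$, with $dx^j=\xi^j$ and $dp_j=-\psi_j$. The de Rham differential becomes
$$Q=\xi^j\partial_{x^j}-\psi_j\partial_{p_j}.$$
By (1) and $df=0$, this field is tangent to the image of $\mathcal X_f$ in $\mathcal Y$. In the coordinates $(x,\xi)$ it restricts to $d$.

Relative to $S$, the composite of chain maps
$$\Omega^*(X)\longrightarrow\Omega^*(D)\longrightarrow(\mathcal O(\mathcal X_f),Q)\cong\Omega^*(X)$$
is the identity, and the first arrow is a quasi-isomorphism. So the second arrow, which is restriction, is also a quasi-isomorphism. It is compatible with shrinking $D$ to a tubular neighbourhood of any reduced fibre.

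The $Q$-closed function $\varepsilon|_{\mathcal X_f}$ therefore defines an intrinsic section of the pull-back of $\mathbb H^*$ to $S$. By (1), its component of degree $k$ is $(1-k)[f_k]=(1-k)[a_k]$. Dividing by $1-k$, for $k\ne1$, gives the first map.

*The second map.* Let $\gamma_0=f_0$. This is the restriction of $\varepsilon$ to the intersection with the zero section.

The construction (9) uses only that intersection and the complex structure of $Y$. By Step 4 of Section 5, there is a unique polyvector $\gamma_2+\dots+\gamma_m$ on the intersection for which $e_1$ parametrises the image of the family in $\mathcal Y$. So the forms $\gamma_k\lrcorner\,\nu_\alpha$, for $k\ne1$, are intrinsic.

For $k\ge2$, formulas (11) and (12) show that they are closed and that
$$[\gamma_k\lrcorner\,\nu_\alpha]=[\star G_k]=[\star b_k]\in H^{m-k}(X,\mathbb R).$$
For $k=0$ the class is also $[\star b_0]$, because $[\nu_\alpha]=[\nu_0]$. These classes give the second map.

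For compact $X$, Hodge theory identifies $\mathcal H^k$ with $H^k(X,\mathbb R)$ and, through $\star$, with $H^{m-k}(X,\mathbb R)$. Theorems A and B thus show that both maps are isomorphisms over each chart $U$ of $M$. Since the maps are intrinsic, they glue to global isomorphisms. ∎
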